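\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\algt}{\mathfrak{t}}
\newcommand{\NH}{NH_T^{*,\diamond}}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{Integral surjectivity for orbifold torus quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin, Holm and Knutson showed that the inertial cohomology of a Hamiltonian $T$-space $Y$ surjects, over $\Q$, onto the Chen--Ruan cohomology of its symplectic reduction $X$. By work of Pomerleano and Teleman it is enough to invert the orders of the isotropy groups of $X$. We determine exactly when the map is onto over $\Z$, or over any subring of $\Q$. The answer is a condition on the torsion in the twisted sectors of $X$, and does not depend on $Y$. When $Y^T$ has torsion-free cohomology, the map is onto over $\Z$ if and only if every isotropy group is cyclic.

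We also identify the image when the map is not onto, and extend the Tolman--Weitsman description of the kernel to $\Z$ when the map is onto and $Y$ is compact. We prove the corresponding criterion for quotients by a compact connected group, away from its torsion primes, and apply the results to toric orbifolds and weight varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{GHK}, Goldin, Holm and Knutson gave a method for computing the Chen--Ruan cohomology ring \cite{CR} of a symplectic quotient by a torus. It rests on an orbifold version of Kirwan's surjectivity theorem \cite{Kirwan}, and so in general it needs rational coefficients. These erase a good deal, since such a quotient has torsion in infinitely many degrees as soon as it has any isotropy. Our aim is to decide exactly when the method works over $\Z$.

We recall the setting. Let $T$ be a compact torus and $Y$ a Hamiltonian $T$-space with moment map $\Phi:Y\to\algt^*$. We say that $Y$ is of \dfn{finite type} if some component $\Phi^\xi=\langle\Phi,\xi\rangle$ is proper and bounded below, and $Y^T$ has finitely many components. Suppose that this holds and that $0$ is a regular value. Put $Z=\Phi^{-1}(0)$, and let $X=[Z/T]$ be the quotient orbifold. The \dfn{inertial cohomology} of $Y$ with coefficients in $R$ is
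$$\NH(Y;R)=\bigoplus_{g\in T}H^*_T(Y^g;R),$$
with a twisted product. Applied to $Z$, the same construction gives the Chen--Ruan ring $H^*_{CR}(X;R)$ \cite[Theorem 4.1]{GHK}. Theorem 6.4 of \cite{GHK} states that restriction to $Z$ is a ring homomorphism
\begin{equation}\label{eq:kappa}
\kappa_{NH}:\NH(Y;R)\longrightarrow H^*_{CR}(X;R),
\end{equation}
and that it is onto when $R=\Q$. Its summand at $g=1$ is the \dfn{Kirwan map} $\kappa:H^*_T(Y;R)\to H^*_T(Z;R)=H^*(X;R)$.

Over $\Z$ the following was known. Tolman and Weitsman \cite{TW} proved that $\kappa$ is onto for circle actions whose fixed sets have torsion-free cohomology. In \cite[\S 9.2]{GHK}, surjectivity of \eqref{eq:kappa} is proved for weighted projective spaces and shown to fail for $\PP_{1,1,2}\times\PP_{1,1,2}$. It is also observed there that cyclic isotropy is a necessary condition in the toric case. Both \cite{GHK} and \cite{Holm} refer to work in progress of Holm and Tolman on the question, which to our knowledge has not appeared. For toric orbifolds, Luo, Matsumura and Moore \cite{LMM} reduced surjectivity to the vanishing of a Tor group. The strongest general result is that of Pomerleano and Teleman \cite[Theorem 1.1]{PT}: for any compact connected group, $\kappa$ is split surjective once the orders of all stabilizers on $Z$ are inverted. This leaves open the primes at which $X$ has isotropy, and those are the subject of this paper.

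Let $g\in T$ have finite order $m$, and choose a character $\chi$ of $T$ that is injective on $\langle g\rangle$. Then $\chi^m$ is a character of $T/\langle g\rangle$. Write $c_{\langle g\rangle}$ for its first Chern class. Our main result, Theorem \ref{th:main}, is the following.
\begin{quote}\itshape
For a subring $R\subseteq\Q$, the map \eqref{eq:kappa} is onto if and only if, for every $g$ of finite order $m$, no nonzero class in $H^*_{T/\langle g\rangle}(Z^g;R)$ is annihilated by both $m$ and $c_{\langle g\rangle}$.
\end{quote}
The hypotheses on $Y$ are just those of the rational theorem. Under the usual assumption on fixed points the condition becomes much simpler (Corollary \ref{cor:cyclic}).
\begin{quote}\itshape
If $H^*(Y^T;\Z)$ is torsion-free, then \eqref{eq:kappa} is onto over $\Z$ if and only if every isotropy group of $X$ is cyclic. More precisely, the primes that must be inverted are exactly those $p$ for which some isotropy group contains $(\Z/p)^2$.
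\end{quote}
This covers all toric orbifolds $\C^N/\!/T$ and all weight varieties.

There are three complements. First, the image of \eqref{eq:kappa} always depends only on the orbifold $X$, and we describe it (Corollary \ref{cor:image}). Second, when $Y$ is compact and the map is onto over $\Z$, its kernel has the Tolman--Weitsman form (Theorem \ref{th:kernel}), so one obtains a presentation of the integral Chen--Ruan ring. Third, the criterion extends to the Kirwan map for a compact connected group $G$, at every prime $p$ for which $H^*(G;\Z)$ has no $p$-torsion (Theorem \ref{th:nonab}). At the torsion primes of $G$ we prove only a sufficient condition, and we show by example that the criterion is false there.

Our starting point is the idea of \cite{PT}: the Atiyah--Bott argument \cite{AB} works in Morava $K$-theory, and at large height this theory approximates cohomology. Lemma \ref{lem:AB} and Proposition \ref{prop:PT} are variants of results of \cite{PT}, reproved for the theories we need. The return to cohomology in \cite{PT} uses that $X$ is finite-dimensional at $p$, which fails when $p$ divides the order of an isotropy group. The new work is to determine which classes lift to Morava $K$-theory in that case. We do this by an induction over the twisted sectors, together with localization arguments in the style of Quillen \cite{Quillen}. A precedent is Landweber's theorem \cite{Landweber} that, for a finite group $\Gamma$, complex bordism surjects onto $H_*(B\Gamma;\Z)$ exactly when $\Gamma$ has periodic cohomology.

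Section \ref{sec:lift} introduces liftable classes, and Section \ref{sec:image} shows that they form the image of the Kirwan map. Section \ref{sec:locfree}, which uses no symplectic geometry, gives a condition under which all classes are liftable. In Section \ref{sec:surj} we prove that this condition is necessary, deduce the main theorem, and compute the kernel. Section \ref{sec:nonab} treats nonabelian groups and Section \ref{sec:examples} contains the examples.

\section{Morava $K$-theory and liftable classes}\label{sec:lift}

In this section we set up the cohomology theories used in the proofs. Fix a prime $p$, and let $\Z_p$ denote the $p$-adic integers. \emph{From now on, ordinary cohomology has coefficients in $\Z_p$ unless we indicate otherwise.} For a $G$-space $B$ we write $B_G$ for the Borel construction and put $h^*_G(B)=h^*(B_G)$. All spaces that occur have the homotopy type of countable CW complexes.

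Write $MU^*=\Z[x_1,x_2,\dots]$ with $\deg x_i=-2i$. Given $n\ge1$, put
$$q=2(p^n-1),\qquad v=x_{p^n-1}.$$
Killing all the other generators \cite[Chapter V]{EKMM} and completing at $p$ gives an $MU$-module spectrum $k$. Let $E=k[v^{-1}]$, and let $E/p$ be the cofiber of $p$ on $E$. The coefficients of these three theories are $\Z_p[v]$, $\Z_p[v^{\pm1}]$ and $\F_p[v^{\pm1}]$. We suppress $n$ from the notation. We need no products on these theories, only the following standard facts, in which $h$ is any of the three.
\begin{enumerate}
\item[(K1)] $h^*(B)$ is a module over $MU^*(B)$. Complex vector bundles have Thom isomorphisms, and $h^*(B\times BS^1)=h^*(B)[[u]]$.
\item[(K2)] The Euler class $[w](u)\in MU^*[[u]]$ of the character of weight $w\neq0$ has nonzero image in $\F_p[v^{\pm1}][[u]]$. (For $w=p$ the coefficient of $u^{p^n}$ is a unit multiple of $v$. The general case follows by composing series.)
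\item[(K3)] For a finite complex $K$, the $\Z_p$-module $h^d(K)$ is finitely generated, and $k^d(K)=0$ for $d>\dim K$. Such modules are compact, so the Milnor sequence gives $h^d(B)=\varprojlim h^d(K)$, over the finite subcomplexes $K$ of $B$.
\item[(K4)] For spaces and pairs there is a natural long exact sequence
$$\cdots\to k^{d+q}(B)\xrightarrow{\,v\,}k^d(B)\xrightarrow{\,\rho\,}H^d(B)\to k^{d+q+1}(B)\to\cdots$$
of $MU^*(B)$-modules. The map $k^d(B)\to E^d(B)$ is an isomorphism for $d<q$, because the cofiber of $k\to E$ has no homotopy above degree $-q$.
\end{enumerate}

\begin{definition}
A class in $H^*(B)$ is \dfn{liftable} (at $p$) if it lies in the image of $\rho$ for all sufficiently large $n$.
\end{definition}

Liftable classes are preserved by pullbacks and Thom isomorphisms. Every class on a finite complex is liftable, by (K3) and (K4). For a $T$-space $B$, the liftable classes in $H^*_T(B)$ form an $H^*(BT)$-submodule, because $MU^*(BT)\to H^*(BT;\Z)$ is onto.

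If $T$ acts locally freely on a compact manifold $W$, let $W^s$ be the union of the fixed sets $W^A$ over all subgroups $A\subset T$ of order $p$.

\begin{lemma}\label{lem:sing}
If $q>\dim W$, then $\rho:k^d_T(W,W^s)\to H^d_T(W,W^s)$ is an isomorphism for all $d\ge0$. A class in $H^*_T(W)$ is liftable if and only if its restriction to $W^s$ is liftable.
\end{lemma}

\begin{proof}
By \cite{Illman}, $W$ is a finite $T$-CW complex. The cells outside $W^s$ have the form $T/\Gamma\times D^i$, with $i\le\dim W$ and $|\Gamma|$ prime to $p$. For such $\Gamma$ we have $k^*(B\Gamma)=k^*(pt)$, so $k^j_T(W,W^s)=0$ for $j>\dim W$. The first claim now follows from (K4). For the second, the obstruction to lifting a class of degree $d$ lies in $k_T^{d+q+1}(W)$, and this group injects into $k_T^{d+q+1}(W^s)$.
\end{proof}

The next lemma is the Atiyah--Bott lemma for Morava $K$-theory; compare \cite[Lemma 3.1]{PT}. The proof below uses the coaction of a central subgroup, as in \cite{BH}.

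\begin{lemma}\label{lem:AB}
Let $\nu\to B$ be a complex vector bundle, equivariant for a compact Lie group $L$. Suppose that a central circle $S^1\subseteq L$ acts trivially on $B$ and has no zero weight on $\nu$. Then multiplication by the Euler class $e(\nu)$ is injective on $h^*_L(B)$, for $h=E$ and $h=E/p$.
\end{lemma}

\begin{proof}
Multiplication $L\times S^1\to L$ is a homomorphism. It induces a map $\sigma:B_L\times BS^1\to B_L$ which is the identity on $B_L\times pt$. Suppose that $e(\nu)a=0$, and let $K\subseteq B_L$ be a finite connected subcomplex. Then $e(\sigma^*\nu)$ annihilates $\sigma^*a$ in $h^*(K)[[u]]$.

Filter $h^*(K)$ by skeleta. Each quotient $M$ of this finite filtration is a finitely generated graded $\Z_p[v^{\pm1}]$-module, on which $MU^*(K)$ acts through restriction to a point. So $e(\sigma^*\nu)$ acts on $M[[u]]$ as $\prod[w_i](u)$, where the $w_i$ are the weights of $\nu$. Now $M$ is a finite extension of shifts of $\Z_p[v^{\pm1}]$ and $\F_p[v^{\pm1}]$. The power series rings over these are domains, and $\prod[w_i](u)$ is nonzero in each by (K2). Hence $e(\sigma^*\nu)$ is injective on $h^*(K)[[u]]$, and $a|_K=0$. By (K3), $a=0$.
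\end{proof}

\section{The image of the Kirwan map}\label{sec:image}

Our goal in this section is to identify the image of the Kirwan map with the set of liftable classes. It costs little to allow a compact connected group $G$ with maximal torus $T$. For inertial cohomology only the case $G=T$ is needed.

\begin{proposition}[compare {\cite[Theorem 1.2]{PT}}]\label{prop:PT}
Let $Y$ be a Hamiltonian $G$-space with proper moment map $\Phi$, let $Z=\Phi^{-1}(0)$, and let $h$ be $E$ or $E/p$.
\begin{enumerate}
\item[(a)] The restriction $h^*_G(Y)\to h^*_G(Z)$ is onto.
\item[(b)] If $0$ is a regular value, then $h^*_T(Y)\to h^*_T(Z)$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the stratification of \cite[\S\S 4, 5, 9]{Kirwan} and the retractions of \cite[Theorem 1.1]{Lerman}. List the components $\Sigma_1,\Sigma_2,\dots$ of the critical set of $\|\Phi\|^2$ outside $Z$, in order of nondecreasing critical value. Then $Y$ is exhausted by invariant open sets $U_0\subset U_1\subset\cdots$ with the following properties.
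\begin{itemize}
\item $U_0$ equivariantly deformation retracts onto $Z$.
\item $U_j\setminus U_{j-1}$ is a closed submanifold of $U_j$, with complex normal bundle $\nu_j$, and it equivariantly deformation retracts onto $\Sigma_j$.
\item If $\beta\in\Phi(\Sigma_j)$ has stabilizer $L$, then $\Sigma_j=G\times_L\Sigma_j'$, where $\Sigma_j'=\Sigma_j\cap\Phi^{-1}(\beta)$. Some central circle of $L$ acts trivially on $\Sigma_j'$ and has no zero weight on $\nu_j|_{\Sigma_j'}$.
\end{itemize}
Under the Thom isomorphism, the composite
$$h^*_G(U_j,U_{j-1})\to h^*_G(U_j)\to h^*_G(\Sigma_j)=h^*_L(\Sigma_j')$$
is multiplication by $e(\nu_j)$. It is injective by Lemma \ref{lem:AB}. So each $h^*_G(U_j)\to h^*_G(U_{j-1})$ is onto. Since $h^*_G(Y)$ surjects onto $\varprojlim h^*_G(U_j)$, this proves (a).

For (b), take a small $\epsilon\in\algt^*$ with stabilizer $T$, and apply (a) to the product of $Y$ with the coadjoint orbit of $-\epsilon$. This product is $G\times_TY$, and its zero level is $G\times_T\Phi^{-1}(\epsilon)$. So $h^*_T(Y)\to h^*_T(\Phi^{-1}(\epsilon))$ is onto. Finally, the preimage under $\Phi$ of the segment from $0$ to $\epsilon$ is $T$-equivariantly diffeomorphic to $Z\times[0,1]$.
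\end{proof}

We also need some consequences of integral equivariant formality. For compact $Y$, formality is proved in \cite{BP} and \cite{PT}.

\begin{lemma}\label{lem:formal}
Let $Y$ be a Hamiltonian $T$-space of finite type.
\begin{enumerate}
\item[(a)] $H^*_T(Y)$ is finitely generated over $H^*(BT)$, and all of its classes are liftable.
\item[(b)] If a finite subgroup $A\subset T$ acts trivially on $Y$, then the image of $H^*_{T/A}(Y)$ generates $H^*_T(Y)$ over $H^*(BT)$.
\item[(c)] If $H^*(Y^T)$ has no $p$-torsion, then neither does $H^*_T(Y)$, nor $E^*_T(Y)$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi^\xi$ be proper and bounded below. Every component of $Y$, or of the fixed set of a subgroup, contains a point of $Y^T$, since the minimum set of $\Phi^\xi$ on it is a compact Hamiltonian $T$-space. So $Y$ has finitely many components. Each has closed convex moment image \cite{LMTW}, and it follows that $\Phi^\eta$ is proper and bounded below for all $\eta$ near $\xi$. For generic such $\eta$ it is a Morse--Bott function with critical set $Y^T$.

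Its sublevel sets give a filtration $\emptyset=Y_0\subset\dots\subset Y_s\simeq Y$. The pair $(Y_j,Y_{j-1})$ is equivalent to the Thom space of a complex $T$-bundle without zero weights, over a union $F_j$ of components of $Y^T$. As above, Lemma \ref{lem:AB} gives short exact sequences
\begin{equation}\label{eq:ses}
0\to E^*_T(Y_j,Y_{j-1})\to E^*_T(Y_j)\to E^*_T(Y_{j-1})\to0.
\end{equation}

Fix $d$ and take $q>\max(d,\dim Y)$. Then $\rho$ is onto for $F_j\times BT$, and hence for the pair $(Y_j,Y_{j-1})$. Assume inductively that $\rho:k^d_T(Y_{j-1})\to H^d_T(Y_{j-1})$ is onto. By \eqref{eq:ses} and (K4), so is $k^d_T(Y_j)\to H^d_T(Y_{j-1})$. Thus any class in $H^d_T(Y_j)$ differs from a class in the image of $\rho$ by one that comes from the pair, and $\rho$ is onto for $Y_j$. This proves liftability. It also shows that \eqref{eq:ses} stays exact with $H$ in place of $E$.

Up to shifts of degree, the left-hand terms of these sequences are $H^*(F_j)\otimes H^*(BT)$ and $H^*(F_j)[v^{\pm1}][[u_1,\dots,u_r]]$, where $r=\dim T$. The remaining claims hold for these terms, and follow for $Y_j$ by induction on $j$. In (b) one uses the same filtration for $T$ and for $T/A$.
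\end{proof}

\begin{theorem}\label{th:image}
Let $Y$ be a Hamiltonian $G$-space that is of finite type as a $T$-space. Suppose that $0$ is a regular value of the $G$-moment map $\Phi$, and let $Z=\Phi^{-1}(0)$.
\begin{enumerate}
\item[(a)] The image of $H^*_T(Y)\to H^*_T(Z)$ is the set of liftable classes.
\item[(b)] The image of $H^*_G(Y)\to H^*_G(Z)$ contains every liftable class.
\end{enumerate}
\end{theorem}

\begin{proof}
The image in (a) consists of liftable classes by Lemma \ref{lem:formal}(a). Conversely, let $a$ be a liftable class of degree $d$, in either (a) or (b). Choose $n$ so large that $q>d$ and $a=\rho(\tilde a)$. By Proposition \ref{prop:PT} and (K4), $\tilde a$ extends to $Y$. Applying $\rho$ gives an extension of $a$.
\end{proof}

\begin{corollary}\label{cor:image}
Let $G=T$. A class in $H^*(X;\Z)$ lies in the image of $\kappa$ if and only if it is liftable at every prime. In particular, the image of $\kappa_{NH}$ depends only on the orbifold $X$. If $H^*(Y^T;\Z)$ is torsion-free, the image of $\kappa$ is the image of $MU^*(X)\to H^*(X;\Z)$.
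\end{corollary}

\begin{proof}
The integral cohomology groups of $Y_T$ and $Z_T$ are finitely generated in each degree. So the cokernel of $\kappa$ embeds, degree by degree, in the product of the cokernels over the rings $\Z_p$. This gives the first claim, and applying it to each $Y^g$ gives the second. Classes that come from $MU^*(X)$ are liftable. Conversely, if $H^*(Y^T;\Z)$ is torsion-free then so is $H^*_T(Y;\Z)$, and hence $MU^*_T(Y)\to H^*_T(Y;\Z)$ is onto.
\end{proof}

The last assertion also follows from the surjectivity theorem for $MU$ in \cite{PT}.

\section{Liftability for locally free actions}\label{sec:locfree}

We now look for conditions under which every class on an orbifold is liftable. The main tool is a Gysin sequence that removes a cyclic group of generic isotropy.

Let $C\subset T$ be cyclic of order $m$. Choose a character $\chi$ of $T$ that is injective on $C$, and let $c_C\in H^2(B(T/C);\Z)$ be the Chern class of $\chi^m$. The map $t\mapsto([t],\chi(t))$ identifies $T$ with the kernel of the character
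$$T/C\times S^1\to S^1,\qquad([t],z)\mapsto z^m\chi(t)^{-m}.$$
So if $V$ is a $T/C$-space, then $V_T$ is a circle bundle over $V_{T/C}\times BS^1$, with Euler class $mu-c_C$. Put $M=H^*_{T/C}(V)$. The Gysin sequence reads
\begin{equation}\label{eq:gysin}
0\to M[u]/(mu-c_C)\to H^*_T(V)\to\ker\big(mu-c_C:M[u]\to M[u]\big)\to0,
\end{equation}
and $u$ maps to $c_1(\chi)$. In particular $H^*(BT)=H^*(B(T/C))[u]/(mu-c_C)$, and the first term of \eqref{eq:gysin} is the $H^*(BT)$-submodule generated by the image of $M$.

\begin{lemma}\label{lem:gysin}
With coefficients in any commutative ring, the following are equivalent.
\begin{enumerate}
\item[(i)] No nonzero element of $M$ is annihilated by both $m$ and $c_C$.
\item[(ii)] Multiplication by $mu-c_C$ is injective on $M[u]$.
\item[(iii)] The image of $M$ generates $H^*_T(V)$ over $H^*(BT)$.
\end{enumerate}
In particular, {\rm(i)} does not depend on the choice of $\chi$.
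\end{lemma}

\begin{proof}
Clearly (ii) implies (i), and (ii) is equivalent to (iii) by \eqref{eq:gysin}. The rest is McCoy's argument. Suppose that $mu-c_C$ kills $a_0+\dots+a_du^d$, with $a_d\ne0$. Then $c_Ca_0=0$, $c_Ca_i=ma_{i-1}$ and $ma_d=0$. By induction $c_C^{i+1}a_i=0$. So the last nonzero term of $a_d,c_Ca_d,c_C^2a_d,\dots$ violates (i).
\end{proof}

For the rest of this section, $W$ is a compact manifold with a locally free $T$-action.

\begin{definition}
We say that $W$ satisfies $(*_C)$ if the conditions of Lemma \ref{lem:gysin} hold for $V=W^C$, with coefficients in $\Z_p$. We call $W$ \dfn{$p$-admissible} if it satisfies $(*_C)$ for every nontrivial cyclic $p$-subgroup $C\subset T$.
\end{definition}

We will often use the following observation. Let $C\subsetneq C'$ be cyclic $p$-groups. If $\chi$ is injective on $C'$, then $\chi^{|C|}$ is injective on $C'/C$, so we may take $c_{C'/C}=c_{C'}$. Hence
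\begin{equation}\label{eq:inherit}
\text{the $T$-space $W$ satisfies $(*_{C'})$}\iff\text{the $T/C$-space $W^C$ satisfies $(*_{C'/C})$.}
\end{equation}

\begin{lemma}\label{lem:cyclic}
If $W$ is $p$-admissible, then no stabilizer contains $(\Z/p)^2$.
\end{lemma}

\begin{proof}
Suppose that one does. Consider the pairs $(C,A)$ in which $C$ is a cyclic $p$-group, $A$ has order $p$, $C\cap A=1$ and $W^{CA}\neq\emptyset$. Choose one with $m=|C|$ maximal. Then $m>1$.

Let $\Gamma$ be one of the finitely many stabilizers of points of $W^C$. If $\Gamma\supseteq A$, then the Sylow $p$-subgroup of $\Gamma$ is not cyclic, so by maximality it has exponent $m$. Thus $\chi^m$ is trivial on it, and $c_C$ vanishes in $H^2(B(\Gamma/C))$. If $\Gamma\not\supseteq A$, choose a character $\lambda_\Gamma$ of $T/\Gamma$ that is nontrivial on $A$. Choose also a character $\lambda_0$ of $T/C$ that is nontrivial on $A$, and put
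$$a=c_1(\lambda_0)\prod_{\Gamma\not\supseteq A}c_1(\lambda_\Gamma)\in H^*_{T/C}(W^C).$$
Restriction to $BA$ at a point of $W^{CA}$ shows that $a$ is not nilpotent. On the other hand $c_Ca$ vanishes on every orbit, and so does $p^ia$ for large $i$. These two classes are nilpotent, since finitely many tubular neighborhoods of orbits cover $W^C$. So some power of $a$ is nonzero and is killed by a power of $p$ and by a power of $c_C$. A suitable multiple of it violates $(*_C)$.
\end{proof}

\begin{theorem}\label{th:lift}
If $W$ is $p$-admissible, then every class in $H^*_T(W)$ is liftable.
\end{theorem}

\begin{proof}
We use induction on the largest order of a $p$-subgroup that has a fixed point. By Lemma \ref{lem:sing} it is enough to show that every class on $W^s$ is liftable. This is vacuous if $W^s$ is empty.

By Lemma \ref{lem:cyclic}, $W^s$ is the \emph{disjoint} union of the sets $W^A$ with $|A|=p$. By the same lemma, any $p$-subgroup of $T/A$ with a fixed point in $W^A$ has the form $C/A$ with $C$ cyclic. So the $T/A$-space $W^A$ is $p$-admissible, by \eqref{eq:inherit}. By induction every class in $H^*_{T/A}(W^A)$ is liftable. By $(*_A)$ these classes generate $H^*_T(W^A)$ over $H^*(BT)$, so every class there is liftable too.
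\end{proof}

The next result is a partial converse to Lemma \ref{lem:cyclic}. It is the step that will turn our criterion into a statement about isotropy groups alone.

\begin{proposition}\label{prop:converse}
Suppose that no stabilizer contains $(\Z/p)^2$. Suppose also that, for every nontrivial cyclic $p$-subgroup $C$ and all large $n$, the group $E^*_{T/C}(W^C)$ has no $p$-torsion. Then $W$ is $p$-admissible.
\end{proposition}

\begin{proof}
We prove $(*_C)$ by downward induction on $|C|$. It holds for large $C$, since $W^C$ is then empty. Fix $C\ne1$ and assume $(*_{C'})$ for all cyclic $p$-groups $C'\supsetneq C$. Regard $V=W^C$ as a space for $T'=T/C$. Then $V^s$ is the disjoint union of the $W^{C'}$, over the cyclic groups $C'\supset C$ of order $p|C|$. By \eqref{eq:inherit} it is $p$-admissible, so all classes in $H^*_{T'}(V^s)$ are liftable by Theorem \ref{th:lift}.

Let $a\in H^d_{T'}(V)$ satisfy $pa=c_Ca=0$. It suffices to show that $a=0$.

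We first show that $a$ vanishes on each piece $W^{C'}$ of $V^s$. The character $\chi$ is injective on $C$, hence on $C'$. Apply \eqref{eq:gysin} to $C'/C\subset T'$ and the character $\chi^{|C|}$. By $(*_{C'})$ we get
$$H^*_{T'}(W^{C'})=M[u]/(\theta),\qquad M=H^*_{T/C'}(W^{C'}),\quad\theta=pu-c_{C'},$$
where $\theta$ is injective on $M[u]$ and $c_C$ acts as $u$. Let $b\in M[u]$ represent the restriction of $a$. Then $ub=\theta f$ and $pb=\theta f'$ for some $f,f'\in M[u]$. Hence $\theta(pf-uf')=0$, and so $pf=uf'$. Comparing constant terms in $ub=\theta f$ and in $pf=uf'$ shows that $f(0)$ is killed by $c_{C'}$ and by $p$. By $(*_{C'})$ we have $f(0)=0$. Thus $b=\theta\cdot(f/u)$, and the restriction of $a$ is zero.

It follows that $a$ is the image of a class $a'\in H^d_{T'}(V,V^s)$. Since $pa=0$, we have $pa'=\delta b'$ for some $b'\in H^{d-1}_{T'}(V^s)$. Take $n$ large, with $q>\max(d,\dim V)$, and lift $a'$ and $b'$ to classes $\tilde a'$ and $\tilde b'$ in the theory $k$. By Lemma \ref{lem:sing}, $p\tilde a'=\delta\tilde b'$. So the image of $\tilde a'$ in $k^d_{T'}(V)=E^d_{T'}(V)$ is killed by $p$, and is zero by hypothesis. Applying $\rho$ gives $a=0$.
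\end{proof}

\section{Surjectivity over the integers}\label{sec:surj}

In this section we prove the main theorem, first at one prime and for the untwisted sector, and then in general. We end by computing the kernel.

\subsection{One prime at a time}
We begin with the necessity of admissibility. The proof also shows that surjectivity passes to certain fixed sets.

\begin{proposition}\label{prop:nec}
Let $Y$ be a Hamiltonian $T$-space of finite type, and $W\subseteq Y$ a compact invariant submanifold on which $T$ acts locally freely. Suppose that $H^*_T(Y)\to H^*_T(W)$ is onto. Then for every nontrivial cyclic $p$-subgroup $C$, the space $W$ satisfies $(*_C)$ and the map $H^*_{T/C}(Y^C)\to H^*_{T/C}(W^C)$ is onto.
\end{proposition}

\begin{proof}
It is enough to treat the case $|C|=p$. Indeed, if $A\subsetneq C$ has order $p$, that case shows that the $T/A$-spaces $Y^A$ and $W^A$ again satisfy the hypotheses, and we conclude by induction and \eqref{eq:inherit}.

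So let $|C|=p$. For each stabilizer $\Gamma\not\supseteq C$ on $W$, choose a character that is trivial on $\Gamma$ and nontrivial on $C$. Let $f\in H^*(BT)$ be a high power of the product of their Chern classes. Arguing cell by cell, we see that $f$ annihilates $H^*_T(W,W^C)$. Also $f$ restricts nontrivially to $H^*(BC;\F_p)$. Write $f$ as a homogeneous polynomial $\tilde f\in H^*(B(T/C))[u]$. Classes of positive degree on $B(T/C)$ vanish on $BC$, so the leading coefficient of $\tilde f$ is a unit of $\Z_p$. Therefore $\tilde f$ is injective on $P[u]$ for every $H^*(B(T/C))$-module $P$.

Put $M=H^*_{T/C}(W^C)$, let $M'\subseteq M$ be the image of $H^*_{T/C}(Y^C)$, and let $Q=M/M'$. If $x\in H^*_T(W^C)$, then $fx$ extends to $W$, hence to $Y$, hence to $Y^C$. By Lemma \ref{lem:formal}(b), $fx$ lies in the image of $M'[u]$. So by \eqref{eq:gysin}, $\tilde f$ annihilates both
$$\ker(pu-c_C)\subseteq M[u]\qquad\text{and}\qquad Q[u]/(pu-c_C).$$
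The first module is therefore zero, which is $(*_C)$. The second surjects onto $(Q/\mathfrak mQ)[u]$, where $\mathfrak m$ is the ideal of $H^*(B(T/C))$ generated by $p$ and the classes of positive degree. Hence $Q=\mathfrak mQ$. Since $Q$ is nonnegatively graded and finitely generated over $\Z_p$ in each degree, $Q=0$.
\end{proof}

\begin{theorem}\label{th:local}
Let $G$, $T$, $Y$ and $Z$ be as in Theorem \ref{th:image}.
\begin{enumerate}
\item[(a)] The map $H^*_T(Y;\Z_p)\to H^*_T(Z;\Z_p)$ is onto if and only if the $T$-space $Z$ is $p$-admissible.
\item[(b)] Suppose that $H^*(N^T;\Z)$ has no $p$-torsion whenever $A\subset T$ has order $p$ and $N$ is a component of $Y^A$ that meets $Z$. Then $Z$ is $p$-admissible if and only if no $T$-stabilizer on $Z$ contains $(\Z/p)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) combines Theorem \ref{th:image}, Theorem \ref{th:lift} and Proposition \ref{prop:nec}. One direction of (b) is Lemma \ref{lem:cyclic}. For the other we check the torsion hypothesis of Proposition \ref{prop:converse}.

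Let $C\subset T$ be a nontrivial cyclic $p$-group, and $L$ the identity component of its centralizer in $G$. Let $N$ be the union of the components of $Y^C$ that meet $Z$. This is a Hamiltonian $L/C$-space, of finite type for the maximal torus $T/C$. Since $\Phi(N)$ lies in $(\mathfrak g^*)^C=\mathfrak l^*$, its zero level is $Z^C$. This level is regular, because the stabilizers on it are finite.

By Lemma \ref{lem:formal}(c), $E^*_{T/C}(N)$ has no $p$-torsion for large $n$, so it surjects onto $(E/p)^*_{T/C}(N)$. By Proposition \ref{prop:PT}(b), this group in turn surjects onto $(E/p)^*_{T/C}(Z^C)$. Hence
$$E^*_{T/C}(Z^C)\longrightarrow(E/p)^*_{T/C}(Z^C)$$
is onto. By the Bockstein sequence, $E^*_{T/C}(Z^C)$ has no $p$-torsion.
\end{proof}

\subsection{The inertial Kirwan map}
For the rest of this section $G=T$.

\begin{theorem}\label{th:main}
Let $Y$ be a Hamiltonian $T$-space of finite type. Suppose that $0$ is a regular value of the moment map, with level set $Z$ and quotient $X$. Let $R$ be a subring of $\Q$. Then the ring homomorphism
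$$\kappa_{NH}:\NH(Y;R)\longrightarrow H^*_{CR}(X;R)$$
is onto if and only if, for every $g\in T$ of finite order $m$, no nonzero class in $H^*_{T/\langle g\rangle}(Z^g;R)$ is annihilated by both $m$ and $c_{\langle g\rangle}$.
\end{theorem}

\begin{proof}
Each $Y^g$ is of finite type, with regular level set $Z^g$, and $Z^g$ is empty unless $g$ has finite order. All the integral cohomology groups involved are finitely generated in each degree, and $\kappa_{NH}$ is onto over $\Q$ \cite{GHK}. So each of the two conditions holds over $R$ if and only if it holds over $\Z_p$ for every prime $p$ that is not invertible in $R$. Fix such a prime.

Write $\langle g\rangle=C\times D$, where $C$ is a $p$-group and $|D|$ is prime to $p$. Pullback is an isomorphism
$$H^*_{T/\langle g\rangle}(Z^g)\cong H^*_{T/C}\big((Z^D)^C\big),$$
and it takes $c_{\langle g\rangle}$ to the unit multiple $|D|\,c_C$ of $c_C$. So the second condition says that $Z^D$ is $p$-admissible for every cyclic $D$ of order prime to $p$. By Theorem \ref{th:local}(a), this is equivalent to surjectivity of the summands of $\kappa_{NH}$ indexed by elements of order prime to $p$.

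It remains to see that if these summands are onto, then so is the summand of any $g$ as above with $C\neq1$. Apply Proposition \ref{prop:nec} to $Z^D\subseteq Y^D$. It shows that $H^*_{T/C}(Y^g)\to H^*_{T/C}(Z^g)$ is onto, and that the image of $H^*_{T/C}(Z^g)$ generates $H^*_T(Z^g)$ over $H^*(BT)$. Hence $H^*_T(Y^g)\to H^*_T(Z^g)$ is onto.
\end{proof}

By Theorem \ref{th:local}(a) and Lemma \ref{lem:cyclic}, cyclic isotropy is always necessary for surjectivity over $\Z$. Very often it is sufficient.

\begin{corollary}\label{cor:cyclic}
In the situation of Theorem \ref{th:main}, suppose that $H^*(Y^T;\Z)$ is torsion-free. More generally, suppose that $H^*(N^T;\Z)$ is torsion-free whenever $g\neq1$ and $N$ is a component of $Y^g$ that meets $Z$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\kappa_{NH}$ is onto over $R$.
\item[(ii)] $\kappa$ is onto over $R$.
\item[(iii)] Every prime $p$ such that some stabilizer on $Z$ contains $(\Z/p)^2$ is invertible in $R$.
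\end{enumerate}
For $R=\Z$, the last condition says that all stabilizers on $Z$ are cyclic.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Theorem \ref{th:local} for $Y$ shows that (ii) implies (iii). The same theorem for each $Y^g$ shows that (iii) implies (i).
\end{proof}

\begin{remark}
The weaker hypothesis is automatic if $Y$ is connected, $T$ acts effectively and $\dim X\le4$. Indeed, in that case $\dim N\le2\dim T+2$. The action on $N$ is locally free somewhere, so each component of $N^T$ has codimension at least $2\dim T$ in $N$. It is therefore a point or a closed oriented surface.
\end{remark}

\begin{remark}
In general the torsion condition cannot be dropped. Suppose that all stabilizers have square-free order, and let $p$ divide the order of $g$. Then $H^*_{T/\langle g\rangle}(Z^g;\Z_p)$ is the cohomology of the underlying space $Z^g/T$, and $c_{\langle g\rangle}$ is nilpotent. So $\kappa_{NH}$ is onto over $\Z$ if and only if $H^*(Z^g/T;\Z)$ has no $p$-torsion, for all such $g$ and $p$. For example, let $S^1$ act trivially on an Enriques surface $F$ and with weight $2$ on $\C$, and take $Y=F\times\C$. Then $X=F\times B(\Z/2)$ has cyclic isotropy, but $\kappa_{NH}$ is not onto.
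\end{remark}

\subsection{The kernel}
Suppose now that $Y$ is compact. Call $\xi\in\algt$ \dfn{generic} if $Y^\xi=Y^T$ and $\Phi^\xi$ vanishes nowhere on $Y^T$. Let $I_\xi$ be the ideal of classes in $H^*_T(Y;\Z)$ that vanish on $\{\Phi^\xi\le0\}$. If $H^*(Y^T;\Z)$ is torsion-free, the classical Atiyah--Bott lemma shows that the equivariant cohomology of this sublevel set injects into that of its fixed set. In that case $I_\xi$ consists of the classes that vanish on every component of $Y^T$ where $\Phi^\xi<0$, as in \cite{TW}.

\begin{theorem}\label{th:kernel}
If $Y$ is compact and $\kappa$ is onto over $\Z$, then $\ker\kappa=\sum_\xi I_\xi$, where $\xi$ runs over the generic elements of $\algt$.
\end{theorem}

When $\kappa_{NH}$ is onto over $\Z$, this applies to every $Y^g$ and so describes $\ker\kappa_{NH}$.

\begin{proof}
Each $I_\xi$ lies in the kernel. For the converse we first prove the analogous statement for $E$, with ideals $I^E_\xi$, by the argument of \cite{TW}. Identify $\algt$ with $\algt^*$, and use the notation of Proposition \ref{prop:PT}. Its proof shows that a class $a\in E^*_T(Y)$ vanishing on $Z,\Sigma_1,\dots,\Sigma_{j-1}$ restricts on $\Sigma_j$ to $b\,e(\nu_j)$ for some $b$. It also shows that a class vanishing on $Z$ and on all the $\Sigma_j$ is zero. So it is enough to find a class $a'$ in some $I^E_\xi$ that agrees with $a$ on $\Sigma_1,\dots,\Sigma_j$.

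Let $\beta=\Phi(\Sigma_j)$, and let $N$ be the component of $Y^\beta$ containing $\Sigma_j$. Then $\Sigma_j$ is a component of $N\cap\Phi^{-1}(\beta)$. On $\Sigma_j$, the bundle $\nu_j$ agrees with the negative normal bundle $\nu^-$ of $N$ for the Morse--Bott function $\Phi^\beta$ \cite[\S4]{Kirwan}. Extend $b$ by zero to $N\cap\Phi^{-1}(\beta)$, and then to a class $b'$ on $N$, using Proposition \ref{prop:PT}(a) for the moment map $\Phi|_N-\beta$. By Lemma \ref{lem:AB}, $\Phi^\beta$ is equivariantly perfect for $E$. So there is a class $a'\in E^*_T(Y)$ that
\begin{itemize}
\item equals $b'e(\nu^-)$ on $N$,
\item vanishes on the other critical components of $\Phi^\beta$ at level $\|\beta\|^2$, and
\item vanishes on $\{\Phi^\beta\le t\}$ for every $t<\|\beta\|^2$.
\end{itemize}
For $i<j$, either $\Phi(\Sigma_i)=\beta$ or $\Phi^\beta(\Sigma_i)<\|\beta\|^2$, and in both cases $a'$ vanishes on $\Sigma_i$. By compactness, $a'\in I^E_\xi$ for generic $\xi$ near $\beta$. This proves the statement for $E$.

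By finite generation, it suffices to prove the theorem with coefficients in $\Z_p$ for each $p$. Let $a\in H^d_T(Y)$ vanish on $Z$. By Lemma \ref{lem:formal}(a) we can choose $n$ so that $q>d$ and $\rho:k^*_T(Y)\to H^*_T(Y)$ is onto in all degrees. Then $k^*_T(Y)\to H^*_T(Z)$ is onto. So any $z\in k^*_T(Z)$ can be written as $y_0|_Z+vz_1$, then $z_1$ as $y_1|_Z+vz_2$, and so on. By (K3) the series $\sum v^iy_i$ converges and restricts to $z$. Thus $k^*_T(Y)\to k^*_T(Z)$ is onto in all degrees.

Lift $a$ to $\tilde a\in k^d_T(Y)$. Its restriction to $Z$ is divisible by $v$, so $\tilde a-vy$ vanishes on $Z$ for some $y$. Since $k=E$ in degree $d$, the class $\tilde a-vy$ is a sum of elements of the ideals $I^E_\xi$. Applying $\rho$ expresses $a$ as a sum of elements of the $I_\xi$.
\end{proof}

\section{Quotients by nonabelian groups}\label{sec:nonab}

In this section $G$, $T$, $Y$ and $Z$ are again as in Theorem \ref{th:image}, and we study the Kirwan map
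$$\kappa_G:H^*_G(Y;\Z_{(p)})\longrightarrow H^*_G(Z;\Z_{(p)}).$$
By finite generation, it is onto if and only if it is onto over $\Z_p$. Recall that $p$ is a \dfn{torsion prime} of $G$ if $H^*(G;\Z)$ has $p$-torsion. For every other prime, theorems of Borel \cite{Borel} show that $H^*(BT;\Z_{(p)})\to H^*(G/T;\Z_{(p)})$ is onto, and that every elementary abelian $p$-subgroup of $G$ is conjugate into $T$.

\begin{theorem}\label{th:nonab}
Suppose that $p$ is not a torsion prime of $G$. Then $\kappa_G$ is onto if and only if the $T$-space $Z$ is $p$-admissible. This implies that no $G$-stabilizer on $Z$ contains $(\Z/p)^2$, and the converse holds if $H^*(Y^T;\Z)$ has no $p$-torsion.
\end{theorem}

\begin{proof}
By Leray--Hirsch, $H^*_T(B)\cong H^*_G(B)\otimes H^*(G/T)$, naturally in the $G$-space $B$. So $\kappa_G$ is onto if and only if $H^*_T(Y)\to H^*_T(Z)$ is. Some $G$-stabilizer on $Z$ contains $(\Z/p)^2$ if and only if some $T$-stabilizer does. Now apply Theorem \ref{th:local} and Lemma \ref{lem:cyclic}.
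\end{proof}

Products of the groups $U(r)$, $SU(r)$ and $Sp(r)$ have no torsion primes. So for these groups, if $H^*(Y^T;\Z)$ is torsion-free, \emph{the Kirwan map is onto over $\Z$ if and only if every stabilizer on $Z$ has periodic cohomology}, that is, has only cyclic abelian subgroups. For $G=SU(2)$ this condition always holds.

At a torsion prime we still have a sufficient condition. It is vacuously satisfied when $p$ divides the order of no stabilizer, which is the case treated in \cite{PT}.

\begin{proposition}
Embed $G$ in $U(r)$, and let $T^r$ be the diagonal torus. If the $T^r$-space $W=U(r)\times_GZ$ is $p$-admissible, then $\kappa_G$ is onto.
\end{proposition}

\begin{proof}
The map $W_{T^r}\to W_{U(r)}\simeq Z_G$ is the flag bundle of a complex vector bundle. So Leray--Hirsch holds for $k$ and for $H$, with a common basis of monomials in Chern classes that includes $1$. Hence a class on $Z_G$ is liftable as soon as its pullback is. Now use Theorems \ref{th:lift} and \ref{th:image}(b).
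\end{proof}

\begin{example}
Theorem \ref{th:nonab} is false at torsion primes. Let $G=SO(3)$ act by conjugation on the manifold $Y$ of Hermitian $3\times3$ matrices with three given distinct eigenvalues. The moment map is the imaginary part, so $Z=SO(3)/\Gamma$ with $\Gamma\cong(\Z/2)^2$. The ring $H^*_G(Z;\Z)=H^*(B\Gamma;\Z)$ is generated by $H^2$ and by the nonzero class in $H^3$. The Chern classes of the eigenline bundles generate $H^2$. The nonzero class in $H^3$ is the restriction of the third integral Stiefel--Whitney class from $BSO(3)$. So the Kirwan map is onto over $\Z$, although the stabilizer is $(\Z/2)^2$.
\end{example}

\section{Toric orbifolds and weight varieties}\label{sec:examples}

We close with the two families of examples studied in \cite{GHK}. In both the fixed points are isolated, so Corollary \ref{cor:cyclic} applies. We reduce at a regular value $\mu$ of the moment map.

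\subsection{Toric orbifolds}
Let $T$ act on $\C^N$ with weights $\lambda_1,\dots,\lambda_N$ that lie in an open half-space of the weight lattice $\widehat T$. The stabilizer of a point $z$ is dual to $\widehat T/\langle\lambda_i:z_i\neq0\rangle$. Every stabilizer on the level set is contained in one that occurs over a vertex of the moment polytope of $X$. We obtain the following converse to the necessary condition noted in \cite[\S9.2]{GHK}.

\begin{corollary}
The map $\NH(\C^N;\Z)\to H^*_{CR}(\C^N/\!/T;\Z)$ is onto if and only if $\widehat T/\langle\lambda_i:i\in I\rangle$ is cyclic for every set $\{\lambda_i\}_{i\in I}$ that is a basis of $\algt^*$ and whose positive cone contains $\mu$.
\end{corollary}

\subsection{Weight varieties}
Let $G$ be a compact simple group with trivial center, and let its maximal torus $T$ act on a generic coadjoint orbit $Y\cong G/T$. The reductions of $Y$ by $T$ are the \dfn{weight varieties}. Each Bruhat cell is equivariantly isomorphic to a sum of root spaces. So every stabilizer is dual to a quotient of the root lattice $\widehat T$ by a sublattice generated by roots.

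\begin{corollary}
If $G$ has rank two, then $\kappa_{NH}$ is onto over $\Z$ at every regular value, and its kernel is given by Theorem \ref{th:kernel}.
\end{corollary}

\begin{proof}
Every root is part of a basis of the root lattice. So in rank two, the quotient by any nonempty set of roots is cyclic.
\end{proof}

In particular the computations for $SO(5)$ and $G_2$ in \cite[\S\S7--8]{GHK} can be carried out over $\Z$, although the isotropy there can have order $2$ or $3$. In higher rank the answer depends on $\mu$.

\begin{example}
Let $G=Sp(3)/\{\pm1\}$, with roots $\pm e_i\pm e_j$ and $\pm2e_i$. Let $Y$ be the orbit through $(a_1,a_2,a_3)$, where $a_1>a_2>a_3>0$. Two independent roots, at least one of them short, generate a direct summand of the root lattice. So the only noncyclic finite stabilizer is the common kernel $(\Z/2)^2$ of the long roots. Its fixed set consists of six copies of $(\PP^1)^3$, whose moment images are the boxes
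$$\{x:|x_i|\le a_{\sigma(i)}\text{ for }i=1,2,3\},\qquad\sigma\in S_3.$$
Thus $\kappa_{NH}$ is always onto over $\Z[1/2]$, and it is onto over $\Z$ if and only if $\mu$ lies in none of these boxes.
\end{example}

\end{document}
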